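# Axially symmetric solitons with large Hopf number

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the least energy of axially symmetric fields in the Faddeev–Skyrme model when both winding numbers $N,M$ are large. Every such field has energy above $8\pi^3|H|$, where $H=NM$ is the Hopf number, and the constant $8\pi^3$ is optimal. The excess over this bound is of exact order $N+M$, and its coefficient is given by a bending problem for curves. The optimal energy is approached by hollow toroidal shells. We show that axial minimizers exist in an open range of ratios $M/N$ and that their number of unstable modes tends to infinity.

## I. Introduction

The Faddeev–Skyrme model [1] describes a unit vector field on $\mathbb R^3$ that tends to a constant at infinity. Its configurations carry an integer Hopf number $H$, and the energy is bounded below by a multiple of $|H|^{3/4}$ [2]. The largest symmetry compatible with $H\ne0$ is axial [3]. An axial field has two winding numbers $N$ and $M$, with $H=NM$.

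Gladikowski and Hellmund [4] minimized the energy numerically in this class for $(N,M)=(1,1),(2,1),(1,2)$, at about the time of Faddeev and Niemi's work [5]. They expected the symmetric class to contain the ground state, and they asked whether its higher charge members are stable. Later simulations found buckled rings, links and knots [6,7], and the buckling was modelled by elastic rods [8]. Lin and Yang proved that the exponent $3/4$ is optimal and that minimizers exist for infinitely many $H$ [9]. The constant conjectured by Ward [10] was recently established by Wang and Zhang [11].

Within the axial class, variational existence arguments were given by Rybakov [12]. Su obtained a bound linear in $H$ for a rational map ansatz [13]. Kobayashi and Nitta found low charge solitons shaped as twisted toroidal domain walls, in a model whose potential has two vacua [14]. To our knowledge, neither an optimal bound nor the large charge energy has been derived for the general ansatz of [4].

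In this paper we derive both, by analytic means. In section II we write the axial energy as a topological term plus squares. In section III we state the two-term formula for the least energy and construct fields that realize it. The matching lower bound is proved in section IV, using the rigidity estimate of Friesecke, James and Müller [15] in the manner of their theory of thin plates. Section V treats existence and instability, and section VI lists what remains open.

## II. Axial fields and a linear bound

We use the energy

$$E[\boldsymbol\phi]=\int_{\mathbb R^3}\left(|\nabla\boldsymbol\phi|^2+|\mathbf B|^2\right),\qquad B_i=\tfrac12\varepsilon_{ijk}\,\boldsymbol\phi\cdot\partial_j\boldsymbol\phi\times\partial_k\boldsymbol\phi . \tag{1}$$

This is the functional of [4] with $\Lambda=g_1=2$ and $g_2=0$. A *field* is a map $\boldsymbol\phi\in H^1_{\rm loc}(\mathbb R^3;S^2)$ with $E<\infty$ and $\boldsymbol\phi-\mathbf n\in L^6$, where $\mathbf n=(0,0,1)$. No further regularity is assumed.

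Since $|\nabla\boldsymbol\phi|^2\ge2|\mathbf B|$, we have $\mathbf B\in L^{3/2}$. The Hopf number is $H=(4\pi)^{-2}\int\mathbf A\cdot\mathbf B$, where $\operatorname{curl}\mathbf A=\mathbf B$ and $\mathbf A\in L^3$. At fixed $H$, the results of [11, Theorem B.1] and [9] are

$$32\sqrt2\,\pi^2|H|^{3/4}\le\inf E\le C|H|^{3/4}. \tag{2}$$

A field is *axial* if, in cylindrical coordinates $(r,z,\alpha)$,

$$\phi_1+i\phi_2=\cos t\;e^{i(N\alpha+v)},\qquad \phi_3=w=\sin t,\qquad |t|\le\pi/2 .$$

Here $N$ is an integer, and $t$ and $e^{iv}$ depend only on the point $x=(r,z)$ of the half-plane $P=\{r>0\}$. For $N=0$ mirror symmetry gives $H=0$, so after a reflection we assume $N\ge1$. Write $\psi$ for the restriction of $\boldsymbol\phi$ to $P$. Integrals with $dx=dr\,dz$ are over $P$, and div is the planar divergence.

Put $u=(r/N)(\partial_zv,-\partial_rv)$ where $|t|<\pi/2$, and $u=0$ elsewhere. Then

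$$E=2\pi\int\Big\{r|\nabla t|^2+\frac{N^2}{r}\cos^2t\,\big[1+|u|^2+|\nabla t|^2+(u\cdot\nabla t)^2\big]\Big\}dx . \tag{3}$$

For $H^1_{\rm loc}$ maps, the pull-back of smooth 1-forms commutes with $d$. Applied to $f(t)\,dv$, this gives

$$\operatorname{div}\frac{f(t)\,u}{r}=\frac{f'(t)\,u\cdot\nabla t}{r},\qquad f\in C_c^\infty(-\tfrac\pi2,\tfrac\pi2). \tag{4}$$

We first check that the usual topological formulae hold at this regularity. By (3), $\int|\nabla w|^2(r+r^{-1})\,dx$ and $\int(1-w^2)r^{-1}dx$ are finite. So $w$ has a trace on the axis, in $H^{1/2}_{\rm loc}$ and with values $\pm1$. Such a trace is constant. Hardy's inequality would turn the value $-1$ into $1+w\in L^2$ on the solid cylinder $r<1$, contradicting $1-w\in L^6$. Hence the trace is $1$, and Hardy's inequality on each line $z=\text{const}$ gives

$$\int\frac{(1-w)^2}{r^3}\,dx\le\int\frac{|\nabla w|^2}{r}\,dx\le\frac{E}{2\pi N^2}. \tag{5}$$

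Let $\beta$ be a smooth 1-form on $S^2$ supported away from the poles. By (3), (5) and Cauchy–Schwarz, $\psi^*d\beta$ and $|\psi^*\beta|/r$ are integrable. Since the hyperbolic half-plane is complete, there are cutoffs $\chi_j\to1$, compactly supported in $P$, with $r|\nabla\chi_j|\to0$ uniformly. It follows that $\int\psi^*d\beta=0$.

Consequently $\psi^*$ multiplies the integral of every 2-form supported away from the poles by the same number $M$. By the area formula, $M$ is the signed number of preimages of almost every point, so it is an integer. In particular

$$\int f(t)\,\frac{u\cdot\nabla t}{r}\,dx=\frac{2\pi M}{N}\int f(t)\,dt . \tag{6}$$

By dominated convergence, (6) extends to the two further functions $f$ used below.

The poloidal part of $\mathbf B$ has the potential $\pm N(1-w)\mathbf e_\alpha/r$. This lies in $L^3$, by Hölder's inequality between (5) and $1-w\in L^6$. The poloidal and toroidal parts of $\mathbf B$ each have zero self-helicity, by mirror symmetry. Their cross term is given by (6) with $f=(1-\sin t)\cos t$, and it yields $|H|=N|M|$. Reflecting $z$ if necessary, we take $M\ge0$.

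We now complete squares, as in the Faddeev–Bogomol'nyi argument for Skyrmions. The bracket in (3) equals $4\,u\cdot\nabla t+Q$, where

$$Q=|u-\nabla t|^2+(1-u\cdot\nabla t)^2 .$$

Set $D=Q\cos^2t$. Equation (6) with $f=\cos^2t$ gives the exact identity

$$E=8\pi^3NM+2\pi X,\qquad X=\int\Big(r|\nabla t|^2+\frac{N^2}{r}D\Big)dx . \tag{7}$$

Since $X=0$ only for the vacuum, we have proved the following.

**Theorem 1.** *Every non-constant axial field satisfies $E>8\pi^3|H|$.*

This exceeds the lower bound in (2) for all $|H|\ge11$. Together with the upper bound in (2), it shows that **for all large $|H|$ no energy minimizer is axial**. The best axial energy is too large by a factor of at least $c|H|^{1/4}$.

The bound extends to the whole family of [4]. There the energy is

$$E_{stat}=\frac\Lambda2\int\left(|\nabla\boldsymbol\phi|^2+\frac{g_1}{2}|\mathbf B|^2+\frac{g_2}{4}|\nabla\boldsymbol\phi|^4\right),$$

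with $g_2\ge0$ and $g_1>-2g_2$. Using $|\nabla\boldsymbol\phi|^4\ge4|\mathbf B|^2$ and rescaling lengths, we obtain for axial fields

$$E_{stat}\ge2\sqrt2\,\pi^3\Lambda\sqrt{g_1+2g_2}\;|H| . \tag{8}$$

## III. Toroidal shells

The squares in (7) vanish when $u=\nabla t$ is a unit vector. This describes a wall of thickness $\pi$ across which $t$ grows linearly. A closed wall must bend, and the cost of bending fixes the next term of the energy.

Let $\Gamma\subset P$ be a finite union of disjoint smooth simple closed curves $\gamma(s)=(r,z)$, parametrized by arclength. Let $\nu=(z',-r')$, define $\kappa$ by $\nu'=\kappa\gamma'$, and put

$$k=\kappa-\frac{\nu_r}{r},\qquad \ell(\Gamma)=\int_\Gamma\frac{ds}{r},\qquad W(\Gamma)=\int_\Gamma\Big(r+\frac{k^2}{r}\Big)ds .$$

Thus $k$ is the difference of the principal curvatures of the surface of revolution. As in the theory of Willmore tori [16], $rk$ and $\ell(\Gamma)$ are the hyperbolic curvature and length. Define

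$$S(\lambda)=\frac1{4\pi}\inf\{W(\Gamma):\ \ell(\Gamma)=2\pi\lambda\},\qquad \mu=\sqrt{\frac{\pi^2-6}{12}}\approx0.568 .$$

Let $\mathcal E(N,M)$ be the infimum of $E$ over axial fields with winding numbers $N,M$.

**Theorem 2.**

*(a) There are constants $c,C>0$ such that, for all $N,M\ge1$,*

$$c\,(N+M)\le\mathcal E(N,M)-8\pi^3NM\le C\,(N+M).$$

*(b) As $\min(N,M)\to\infty$,*

$$\mathcal E(N,M)=8\pi^3\big[NM+\mu N\,S(M/N)\big]+o(N+M). \tag{9}$$

*(c) The function $S$ is continuous and satisfies*

$$\max\Big(\sqrt{1+\lambda^2},\ \lambda+\tfrac23\Big)\le S(\lambda)\le(1+\lambda^2)^{3/4}\big(1+\tfrac32\lambda^2\big)^{1/2}. \tag{10}$$

*Moreover $S(\lambda)/\sqrt{1+\lambda^2}\to1$ as $\lambda\to0$ and as $\lambda\to\infty$.*

By (a), the constant in Theorem 1 is optimal, and it is approached exactly when both winding numbers diverge. If in addition $M/N\to0$ or $M/N\to\infty$, the bracket in (9) may be replaced by $NM+\mu\max(N,M)$.

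We begin with (c). From $r''=-\kappa z'$ one finds

$$\frac{k^2}{r}=\frac{\kappa^2}{r}+\frac{1+3r'^2}{r^3}+\Big(\frac{2r'}{r^2}\Big)' . \tag{11}$$

Hence $W\ge2\int[\kappa^2+(1+3r'^2)/r^2]^{1/2}ds$. Minkowski's inequality and $\int|\kappa|\,ds\ge2\pi$ give the first lower bound in (10). The last integrand is also at least

$$\frac1r+|\kappa|\Big(\frac{3r'^2}{1+3r'^2}\Big)^{1/2}.$$

The tangent takes every direction, so the second term integrates to at least $4\arcsin(\sqrt3/2)=4\pi/3$. This gives the second lower bound.

The circle of radius $a\lambda$ centred at $r=a\sqrt{1+\lambda^2}$ has $\ell=2\pi\lambda$ and

$$W=2\pi a^2\lambda\sqrt{1+\lambda^2}+\frac{2\pi}{a^2\lambda}(1+\lambda^2)\big(1+\tfrac32\lambda^2\big). \tag{12}$$

Minimizing over $a$ gives the upper bound in (10), and hence the limit at $\lambda=0$. For large $\lambda$, fix a convex curve with straight sides on $r=1$ and $r=1+\delta$, and lengthen these sides. Then $W\le(2+O(\delta^2))\ell+C_\delta$, which gives the limit at infinity.

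For continuity, suppose $W(\Gamma)\le K$. On each component, (11) gives

$$4\pi^2\le\int r\,ds\int\frac{\kappa^2}{r}\,ds\le K^2\max r^4,\qquad \operatorname{osc}r^{-2}\le2\int r^{-3}ds\le2K .$$

So $r\ge(3K)^{-1/2}$. A small shift $r\to r+\tau$ therefore changes $W$ by $O(\tau)$, with a constant depending only on $K$. It changes $\ell$ at the rate $\int r^{-2}ds\ge\ell^{3/2}K^{-1/2}$, by Hölder's inequality. Thus $S$ is locally Lipschitz, and (c) is proved.

Next we construct fields. Take one curve with $\ell(\Gamma)=2\pi M/N$, outward normal $\nu$, and normal coordinates $\gamma(s)+y\nu(s)$ valid in $P$ for $|y|\le\pi/2$. In this band set

$$t=y,\qquad v=N\int^s\frac{ds}{r}.$$

Put $t=\pi/2$ outside the band and $t=-\pi/2$ inside it. This is a Lipschitz field with winding numbers $N,M$. In the band,

$$u=\frac{1+y\nu_r/r}{1+y\kappa}\,\nu ,$$

with $r=r(s)$. Using $\int\kappa z'\,ds=0$, we obtain

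$$X=\pi\int_\Gamma r\,ds+N^2\int_\Gamma\frac{k^2}{r}\int_{-\pi/2}^{\pi/2}\frac{2y^2\cos^2y\;dy}{(1+y\kappa)(1+y\nu_r/r)}\,ds . \tag{13}$$

When the principal curvatures tend to zero, the inner integral tends to $\pi\mu^2$. If $\Gamma$ is a curve $\hat\Gamma$ dilated by $\sqrt{\mu N}$, it follows that $X=(1+o(1))\,\pi\mu N\,W(\hat\Gamma)$.

For the upper bound in (b) we may pass to a subsequence along which $\lambda=M/N$ has a limit. There are three cases.

- If $\lambda\to0$, use (12) with $a^2=1/\lambda$. The torus has radii approximately $N\sqrt{\mu/M}$ and $\sqrt{\mu M}$, so its curvatures tend to zero.
- If $\lambda\to\infty$, use the lengthened curves, and afterwards let $\delta\to0$.
- If $\lambda\to\lambda_0\in(0,\infty)$, fix an almost optimal $\hat\Gamma$ for $S(\lambda_0)$ and separate its components along $z$. Shift each radially by $o(1)$ so that its hyperbolic length is $2\pi M_i/N$, with integers $M_i$ of sum $M$. Then use (13) on each component.

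For the upper bound in (a), take the circles with $a^2=1/\lambda$ if $\lambda\le1$. If $\lambda\ge1$, lengthen one fixed curve with straight sides and $\ell\le2\pi$. These curves have $W\le C(1+\lambda)$, and normal coordinates up to distance $c\min(1,\sqrt\lambda)$. After dilation by a large fixed multiple of $\sqrt N$, (13) gives $X\le C(N+M)$.

These last fields differ from the vacuum on a volume $O(NM/\sqrt{\min(N,M)})$. The constant in Theorem 1 therefore remains optimal when the mass term of [4] is added.

## IV. Rigidity of walls

Both remaining lower bounds follow from one statement. Throughout, $\lambda=M/N$ and $\ell=2\pi\lambda$, and we usually suppress the index of a sequence.

**Proposition.** *Along any sequence of axial fields with $N,M\ge1$, $X=o(NM)$ and $X=O(N+M)$,*

$$X\ge(1-o(1))\,4\pi^2\mu N\,S(\lambda).$$

Applied to almost minimizing fields, this completes (b). It also excludes sequences with $X=o(N+M)$, because $NS(\lambda)\ge\sqrt{N^2+M^2}$ and $N+M\le2NM$. That completes (a).

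To prove the Proposition we extract a curve from the field, bound its bending energy and compute its length.

### Flat profiles

Cauchy–Schwarz applied to $1-|u|^2=(1-u\cdot\nabla t)+u\cdot(\nabla t-u)$ gives $Q\ge(1-|u|^2)^2/(1+|u|^2)$. The same holds with $u$ and $\nabla t$ exchanged. Therefore

$$\big||u|-1\big|\le\sqrt Q,\qquad \big||\nabla t|-1\big|\le\sqrt Q,\qquad \sqrt2\,\big||u|-1\big|\le\sqrt Q+Q . \tag{14}$$

Put $D^*=D+(r/N)^2|\nabla t|^2$, so that $X=N^2\int D^*dx/r$. For $r\le0$ set $t=\pi/2$, $u=0$ and $D=D^*=0$. Call $x\in P$ *$\epsilon$-regular* if

$$\int_{B(x,1/\epsilon)}D^*\,dx<\epsilon .$$

A *flat profile* is a 1-Lipschitz function $t:\mathbb R^2\to[-\pi/2,\pi/2]$ such that $\{|t|<\pi/2\}$ is a union of parallel strips of width $\pi$, on each of which $t$ is affine with unit gradient. The union may be empty.

**Lemma 1.** *Let $x_j=(r_j,z_j)$ be $\epsilon_j$-regular for an axial field $\boldsymbol\phi_j$, with $\epsilon_j\to0$. Centred at $x_j$, a subsequence of $t_j$ converges in $L^2_{\rm loc}$ to a flat profile $t$. If this profile contains a strip, then $r_j\to\infty$ and $N_j/r_j\to\infty$, and in $L^2_{\rm loc}$*

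$$\cos t_j\,\nabla t_j,\ \ \cos t_j\,u_j\to\cos t\,\nabla t,\qquad \cos t_j\;u_j\cdot\nabla t_j\to\cos t .$$

*Proof.* By (14), $|\nabla w_j|-\cos t_j\to0$ in $L^2_{\rm loc}$. So a subsequence of $w_j$ converges weakly in $H^1_{\rm loc}$ and almost everywhere. The limit satisfies $|\nabla w|\le\sqrt{1-w^2}$, so $t=\arcsin w$ is 1-Lipschitz.

For $f$ as in (4), we have $f(t_j)u_j\rightharpoonup f(t)\nabla t$ and $f'(t_j)\,u_j\cdot\nabla t_j\to f'(t)$. Thus

$$\operatorname{div}\big(f(t)\nabla t/\varrho\big)=f'(t)/\varrho ,$$

where $\varrho=1$ if $r_j\to\infty$, and $\varrho$ is the distance from the limiting axis if $r_j$ converges. Near a point of the open set $\{|t|<\pi/2\}$, choose $f$ locally equal to $1$ and then to $t$. We find that $t$ is smooth there, with $\operatorname{div}(\nabla t/\varrho)=0$ and $|\nabla t|=1$.

Suppose $r_j$ converges. Then the level curves have $k=0$, so they are complete hyperbolic geodesics. Each of these reaches the axis, where $t=\pi/2$. By continuity no such level curve exists, and $t\equiv\pi/2$.

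Suppose $r_j\to\infty$. A harmonic function with unit gradient is locally affine. By continuity, each component of $\{|t|<\pi/2\}$ is then a full strip.

The local $L^2$ norms of $\nabla w_j$ converge to those of $\nabla w$, so the convergence is strong. The other two limits follow from $D_j\to0$. Finally, a strip keeps $\int|\nabla t_j|^2$ bounded below on a fixed disc, and the second term of $D^*$ forces $r_j/N_j\to0$. ∎

We write $o_\epsilon$ for quantities that tend to zero with $\epsilon$, uniformly in the field, when the parameters $b,L$ below are fixed. By Lemma 1, on any disc of fixed radius about a regular point, $t$ is within $o_\epsilon$ of a flat profile in $L^2$.

Let $\bar t$ be the convolution of $t$ with a fixed non-negative radial mollifier supported in $B(0,1/4)$. The set $\Sigma=\{\bar t=0\}$ is compact, because $1-w\in L^6$. Let $\Gamma_0$ be the set of its regular points.

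A mollified flat profile vanishes exactly on the centre lines of its strips, and it is affine near them. Hence, within any fixed distance of a regular point, $\Sigma$ consists of smooth arcs that are $o_\epsilon$-close in $C^2$ to parallel lines at least $\pi$ apart. On these arcs $1/r=o_\epsilon$. In particular, $\Gamma_0$ has finite length and consists of long closed curves and of arcs that end at irregular points.

Parametrize the arcs of $\Sigma$ by arclength as $\gamma_0(s)$, oriented so that $\nu=\nabla\bar t/|\nabla\bar t|$. Denote their curvatures by $\kappa_0$ and $k_0$. For fixed $b\in(1,\pi/2)$ and small $\epsilon$, the normal coordinates $(s,y)$ with $|y|<b$ are injective near $\Gamma_0$.

### The bending energy

Fix $b<b_1<b_2<b_3<\pi/2$. Let $\tilde t$ be $t$ truncated at $\pm b_3$. Let $\tilde u=f(t)u$, where $f$ is a cutoff equal to $1$ on $[-b_2,b_2]$ and supported in $(-b_3,b_3)$. Put

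$$Z=\{|t|\ge b_2\},\qquad T_s=\{|s'-s|<1,\ |y|<b\},\qquad \delta(s)^2=\frac1{r(s)^2}+\int_{B(\gamma_0(s),3)}D\,dx .$$

In Lemma 2 and the proof of Lemma 3, the constants $C$ do not depend on $L$, $\epsilon$ or the field.

**Lemma 2.** *For small $\epsilon$, at all points $\gamma_0(s)$ within a fixed distance of $\Gamma_0$,*

$$\sup_{|s'-s|<1}\kappa_0^2+|Z\cap T_s|+\int_{T_s}\big(|t-y|^2+|\nabla\tilde t-\nu|^2+|\tilde u-\nu|^2\big)dx\le C\delta(s)^2 .$$

*Proof.* Let $U$ be the rectangle centred at $\gamma_0(s)$ with half-length $2$ along the tangent and half-width $b_1$. From (4) and (14),

$$|\tilde u-\nabla\tilde t|+\big||\nabla\tilde t|-1\big|\le C(\sqrt D+1_Z),\qquad \Big|\operatorname{div}\tilde u-\frac{\tilde u_r}{r}\Big|\le C\,1_Z(1+\sqrt D). \tag{15}$$

Solve $\Delta h=\operatorname{div}\tilde u$ with $h\in H^1_0(U)$, and write $\tilde u-\nabla h=(\partial_z\tilde v,-\partial_r\tilde v)$. The map $\Phi=(\tilde t,\tilde v)$ then satisfies

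$$\int_U\operatorname{dist}^2(\nabla\Phi,SO(2))\,dx\le C(\delta^2+|Z\cap U|).$$

The rigidity theorem [15, Theorem 3.1] states that, on a bounded Lipschitz domain, every $\Phi\in H^1$ admits a single rotation $R$ with

$$\|\nabla\Phi-R\|_{L^2}\le C\,\|\operatorname{dist}(\nabla\Phi,SO(2))\|_{L^2}.$$

So there is an affine function $a$ with $|\nabla a|=1$ and

$$\|\tilde t-a\|_{H^1(U)}^2\le C(\delta^2+|Z\cap U|).$$

By Lemma 1, $|Z\cap U|=o_\epsilon$. Hence $a$ is close to the flat profile, and $|a|\le b_1+o_\epsilon$ on $U$. It follows that $|\tilde t-a|\ge(b_2-b_1)/2$ on $Z\cap U$. Sobolev's inequality gives

$$|Z\cap U|\le C\|\tilde t-a\|_{L^4(U)}^4\le C(\delta^2+|Z\cap U|)^2 ,$$

and absorption yields $|Z\cap U|\le C\delta^2$.

Now $\|t-a\|_{L^2(U)}\le C\delta$. Therefore $\bar t-a$ and its first two derivatives are $O(\delta)$ on the arc $|s'-s|<1$. On that arc $\kappa_0$, $a$ and $\nu-\nabla a$ are $O(\delta)$, so $a=y+O(\delta)$ on $T_s\subset U$. Together with (15), this proves the lemma. ∎

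To obtain the sharp constant we average along the curve. Let $\zeta(s)=L^{-1}\zeta_1(s/L)$, where $\zeta_1\ge0$ is a fixed mollifier on $(-1,1)$. Let $\Gamma$ be the curve $\gamma=\zeta*\gamma_0$, for those $s$ with $\gamma_0(s)\in\Gamma_0$.

The curves $\gamma$ and $\gamma_0$ are $o_\epsilon$-close in $C^1$, and different strands are separated. So $\Gamma$ is embedded, and the two arclength elements agree up to a factor $1+o_\epsilon$.

**Lemma 3.** *Given $\eta>0$, one can choose $b$ and $L$ so that, for all small $\epsilon$,*

$$\int_\Gamma\Big\{\pi r+N^2\Big(\frac{\pi\mu^2k^2}{r}-\frac{\eta}{r^3}\Big)_+\Big\}ds\le(1+\eta)X . \tag{16}$$

*Proof.* Let $\eta'>0$ be small. Choose $b>\pi/2-\eta'$ and $F\in C_c^\infty(-b,b)$ with

$$\int F\,dy=1,\qquad \int\frac{F'^2}{\cos^2y}\,dy\le\frac{2(1+\eta')}{\pi\mu^2}.$$

Such an $F$ is obtained by multiplying $F'=-2y\cos^2y/(\pi\mu^2)$ by an even cutoff and renormalizing.

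Put $m=\tilde u-\nu$. We have $\operatorname{div}\nu=\kappa_0/(1+y\kappa_0)$ and $m\cdot\nu=|\tilde u|-1+O(|m|^2)$. By Lemma 2, (15) and the last inequality of (14),

$$\operatorname{div}m=-k_0+e_1,\qquad \sqrt2\cos y\;|m\cdot\nu|\le\sqrt D+e_2 ,$$

where $e_1$ and $e_2$ have $L^1(T_s)$ norm at most $C\delta(s)^2$.

Test the first relation against $F(y)\,\zeta(s-s')$. Let $\langle\delta^2\rangle$ be the mean of $\delta^2$ over $|s'-s|\le L+1$. The term containing $\zeta'$ is at most $CL^{-1}\langle\delta^2\rangle^{1/2}$. The errors $e_1,e_2$ and the Jacobian $1+y\kappa_0$ contribute $O(\langle\delta^2\rangle)$. Hence

$$|\zeta*k_0|\le\frac1{\sqrt2}\iint\zeta\,\frac{|F'|}{\cos y}\sqrt D\;ds'dy+\Big(\frac CL+o_\epsilon\Big)\langle\delta^2\rangle^{1/2}.$$

The direction of $\gamma_0'$ and the relative size of $r$ vary by $o_\epsilon$ over the support of $\zeta$. Since $\gamma''=-\zeta*(\kappa_0\nu)$, the curve $\Gamma$ has $k=\zeta*k_0+o_\epsilon\langle\delta^2\rangle^{1/2}$. Cauchy–Schwarz now gives

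$$\pi\mu^2k^2\le(1+\eta')^2\iint_{|y|<b}\zeta D\;ds'dy+\frac{C/L^2+o_\epsilon}{\eta'}\,\langle\delta^2\rangle . \tag{17}$$

Lemma 2 also gives

$$2b-o_\epsilon\le\iint_{|y|<b}\zeta\,|\nabla t|^2\,ds'dy . \tag{18}$$

In (17), move the part of $\langle\delta^2\rangle$ that comes from $r^{-2}$ to the left and take the positive part. Multiply (17) by $N^2/r$ and (18) by $r$, and integrate in $s$. The normal coordinates are injective, so the double integrals total at most $(1+\eta')^2(1+o_\epsilon)X$.

A disc of radius $3$ near $\Gamma_0$ contains a bounded length of $\Sigma$. So the rest of $\langle\delta^2\rangle$ contributes at most $(C/L^2+o_\epsilon)X/\eta'$. Choosing $\eta'$, then $L$, then $\epsilon$ proves (16). ∎

### The length

Let $\mathcal B$ be the set of points of $P$ within distance $5$ of an irregular point. The disc of radius $5+1/\epsilon$ about each such point carries at least $\epsilon$ of $\int D^*$. By Fubini's theorem,

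$$\int_{\mathcal B}\frac{dx}{1+r}\le C_\epsilon\frac{X}{N^2}. \tag{19}$$

Put $\chi(s)=\min(1,\text{distance from }\gamma_0(s)\text{ to the irregular set})$. The band $|y|<1$ over $\{\chi<1\}$ lies in $\mathcal B$, so

$$\int_\Gamma\big(|\chi'|+1-\chi\big)\frac{ds}{r}\le C_\epsilon\frac X{N^2}. \tag{20}$$

**Lemma 4.** *Along a sequence with $X=o(NM)$, we have $\limsup|\ell(\Gamma)/\ell-1|=o_\epsilon$.*

*Proof.* By (3) and (7), $\int\cos^2t\;dx/r=O(\ell)$ and $\int D\,dx/r\le X/N^2=o(\ell)$. Take $f\ge0$ in $C_c^\infty(-\frac14,\frac14)$ with $\int f=1$. By (6) and Cauchy–Schwarz,

$$\int f(t)\,\frac{dx}{r}=\ell+o(\ell).$$

Let $T$ be the band $|y|<1$ over $\Gamma_0$. Cut $\Gamma_0$ into pieces of length between $1$ and $2$. Only arcs shorter than $1$ are left over, and these are controlled by (19) and (20). On each piece $t-y$ is $o_\epsilon$ in $L^2$, so

$$\int_Tf(t)\,\frac{dx}{r}=(1+o_\epsilon)\,\ell(\Gamma)+o(\ell).$$

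A point outside $T\cup\mathcal B$ is regular and at distance at least $1$ from $\Sigma$. On the disc $B$ of radius $1/4$ about it, the nearby flat profile has $|t|\ge2/3$. So $q=(\frac12-|t|)_+$ is non-zero only on a set $A\subset B$ of area $o_\epsilon$. The Sobolev–Poincaré inequality and (14) give

$$\int_Bf(t)\le C\int_Bq^2\le C\Big(\int_B|\nabla q|\Big)^2\le C|A|\int_B(\cos^2t+D).$$

Summing over a cover with bounded overlap and using (19), we find

$$\int_{P\setminus T}f(t)\,\frac{dx}{1+r}\le o_\epsilon\,\ell+o(\ell).$$

By (5), the region $r<\rho$ contributes at most $C\rho^2\ell$ to $\int f(t)\,dx/r$. On $r\ge\rho$, with $\rho<1$, we have $1/r\le2/(\rho(1+r))$. Choosing $\rho$ small and then $\epsilon$ small completes the proof. ∎

### Proof of the Proposition

Fix a small $\eta$. Choose the parameters so that (16) holds and eventually $|\ell(\Gamma)/\ell-1|\le\eta$.

For $r_*\ge1$ put $\omega=\chi\min(1,r/r_*)$, which vanishes at the ends of all open arcs. Multiply (11) by $\omega$ and integrate by parts. The derivative of $\min(1,r/r_*)$ costs at most $2\omega r'^2/r^3$, which is absorbed by the term $3\omega r'^2/r^3$. The derivative of $\chi$ is controlled by (20). With (16) we obtain

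$$\Big(1+\eta+\frac{C_\epsilon}{r_*}\Big)X\ge\int_\Gamma\omega\Big(\pi r+(\pi\mu^2-\eta)\frac{N^2}{r^3}\Big)ds . \tag{21}$$

Taking $r_*=1$ gives $\int\chi r^{-3}ds\le C_\epsilon X/N^2=o(\ell)$. Together with (20), this shows that $\int\omega\,ds/r=\ell(\Gamma)+o(\ell)$ for every fixed $r_*$.

Now take $r_*$ so large that $C_\epsilon/r_*\le\eta$, and apply the arithmetic–geometric mean inequality in (21). Since $\eta$ is arbitrary,

$$X\ge(1-o(1))\,2\pi\mu N\ell=(1-o(1))\,4\pi^2\mu M .$$

By Theorem 2(c), this proves the Proposition when $\lambda\to\infty$. Since $X=o(NM)$, it also shows that $N\to\infty$ in every case.

It remains to treat bounded $\lambda$, where $X=O(N)$. An irregular point satisfies $\epsilon\le(r+1/\epsilon)X/N^2$, so eventually it has $r\ge\epsilon N^2/(2X)$. Along any component of $\Gamma$, the function $r^2$ varies by at most $2\int r\,ds\le CX$. Hence all open arcs eventually lie in $r\ge\epsilon N^2/(4X)$. Their total hyperbolic length is at most $C_\epsilon X^3/N^4=o(\ell)$.

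Discard the open arcs. What remains is a finite union of disjoint simple closed curves, of hyperbolic length $2\pi\lambda'$ with $|\lambda'/\lambda-1|\le2\eta$. On these curves $\int r^{-3}ds\le\int k^2r^{-1}ds$ by (11). Thus (16), after a dilation by $(\mu N)^{-1/2}$, gives

$$(1+\eta)X\ge\Big(1-\frac{\eta}{\pi\mu^2}\Big)\,4\pi^2\mu N\,S(\lambda').$$

The function $S$ is continuous and tends to $1$ at $0$, so letting $\eta\to0$ proves the Proposition. Theorem 2 follows. ∎

## V. Existence and buckling

The second term of (9) favours one shell over several. This binding prevents minimizing sequences from splitting.

**Theorem 3.** *There is $n_0$ such that $\mathcal E(N,M)$ is attained whenever $n_0\le M\le\frac34N$. The minimizer is a weak solution of the full field equations.*

*Proof.* We use concentration–compactness [17] along the axis. Fix $N,M$ and a minimizing sequence. For each slab $i<z<i+1$, let $e$ be the integral over it of the energy density plus $|\boldsymbol\phi-\mathbf n|^6$. The sum of the $e$ is bounded by some $K$.

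Let $A$ be the part of the slab where $|t|<1/4$. Hardy's inequality gives $\int_Ar^{-3}dx\le Ce$. The embedding $H^1\subset L^4$ on the three-dimensional slab, applied to $(\frac12-w)_+$, gives $\int_Ar\,dx\le Ce^2$.

Take $f$ as in Lemma 4, so that $\sigma=Nf(t)\,u\cdot\nabla t/(2\pi r)$ has integral $M$. By Cauchy–Schwarz, its integral over the slab satisfies

$$\int|\sigma|\,dx\le Ce^{1/2}\Big(\int_A\frac{dx}{r}\Big)^{1/2}\le Ce^{5/4}.$$

The same estimates show that the regions $r<\rho$ and $r>1/\rho$ contribute only $O(\rho)$.

Choose $\theta$ with $CK\theta^{1/4}<1/2$. The slabs with $e\le\theta$ carry total degree less than $1/2$. The other slabs are bounded in number. Along a subsequence they form groups of bounded size whose mutual distances diverge.

Centre the sequence at each group and take weak limits. These are axial fields $\boldsymbol\phi^{(i)}$ with winding numbers $N,M_i$. The Jacobians converge weakly in $L^2_{\rm loc}$, so $\sigma$ passes to the limit and the energy is lower semicontinuous. Since the degrees are integers,

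$$\sum_iM_i=M,\qquad \sum_iE[\boldsymbol\phi^{(i)}]\le\mathcal E(N,M).$$

Put $s(N,M)=(\mathcal E(N,M)-8\pi^3NM)/(8\pi^3\mu N)$. As $\sum|M_i|\ge M$, we obtain

$$\sum_{M_i\ne0}s(N,|M_i|)\le s(N,M). \tag{22}$$

Suppose that at least two $M_i$ are non-zero along a sequence with $M\to\infty$ and $M/N\to\lambda\le3/4$. Set $S(0)=1$. The right side of (22) tends to $S(\lambda)$, and (10) gives

$$S(\lambda)^2\le\frac{125}{64}\cdot\frac{59}{32}<4 .$$

By Theorem 2(a), each term on the left exceeds a positive constant, so their number is bounded. Pass to a subsequence in which each $|M_i|$ is bounded or divergent. A divergent one contributes at least $1-o(1)$, so exactly one diverges. It equals $M+O(1)$ and contributes $S(\lambda)-o(1)$. This leaves no room for a second term.

Hence, for large $M$, one limit has degree $M$, and it is a minimizer. Its first variation is linear in the test field and invariant under the axial symmetry. Averaging the test field over that symmetry shows that the first variation vanishes. ∎

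These solutions are unstable, and so is every axial field close to the linear bound.

**Theorem 4.** *For every $d\ge1$ there is $\delta_d>0$ with the following property. If an axial field has $H\ne0$ and $E\le(1+\delta_d)\,8\pi^3|H|$, then there is a $d$-dimensional space of smooth compactly supported vector fields $Y$ on $\mathbb R^3$ such that*

$$\frac{d^2}{d\tau^2}\Big|_{\tau=0}E\big[\boldsymbol\phi\circ(\mathrm{id}+\tau Y)^{-1}\big]<0\qquad(Y\ne0).$$

By Theorem 2(a), the number of unstable modes of any axial minimizer therefore tends to infinity with $\min(N,M)$.

*Proof.* Otherwise there is a sequence of counterexamples with $X=o(NM)$. Lemma 4 and a diagonal argument provide $\epsilon_j$-regular points on $\Sigma$, with $\epsilon_j\to0$. By Lemma 1, the limiting profile contains a strip $t=y$, and both $r_j$ and $p_j=N_j/r_j$ diverge.

Use Cartesian coordinates centred at these points. Let $G_{ab}=\partial_a\boldsymbol\phi\cdot\partial_b\boldsymbol\phi$ and $\Theta=N\alpha+v$. Then

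$$G=\nabla t\otimes\nabla t+\cos^2t\;\nabla\Theta\otimes\nabla\Theta,\qquad \mathbf B=\pm\cos t\;\nabla t\times\nabla\Theta .$$

Regularity gives $|\nabla t|^2/p_j^2\to0$ in $L^1_{\rm loc}$. With Lemma 1, we get in $L^1_{\rm loc}$ on the slab $|y|<\pi/2$

$$\frac{G}{2p_j^2}\to\cos^2y\;\mathbf e_1\otimes\mathbf e_1,\qquad \frac{\mathbf B\otimes\mathbf B}{2p_j^2}\to\cos^2y\;\mathbf e_2\otimes\mathbf e_2 ,$$

where $(\mathbf e_1,\mathbf e_2,\nu)$ is a constant orthonormal frame.

With $J=1+\tau DY$, the deformed energy is

$$\int\Big[\operatorname{tr}(J^{-T}GJ^{-1})\det J+\frac{|J\mathbf B|^2}{\det J}\Big].$$

For $Y$ supported in the slab, its second derivative divided by $2p_j^2$ converges to that of

$$\int\cos^2y\,\Big[|J^{-T}\mathbf e_1|^2\det J+\frac{|J\mathbf e_2|^2}{\det J}\Big]. \tag{23}$$

Try $Y=h\,\nu-y\,\partial_1h\,\mathbf e_1$. If $h$ depends only on $x_1$, the bracket in (23) is

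$$\frac{2+\tau^2h'^2}{1-\tau yh''+\tau^2h'^2},$$

whose $\tau^2$ coefficient is $-h'^2+2y^2h''^2$.

Now take $h=h_0(x_1/L)\,h_0(x_2/L^2)$ with $0\ne h_0\in C_c^\infty(\mathbb R)$. The entries of $DY$ are $O(L^{-1})$, and those involving $\partial_2$ are $O(L^{-2})$. The $\tau^2$ coefficient of (23) is therefore $-cL+O(1)$ with $c>0$, which is negative for large $L$.

Cutting $Y$ off within distance $\rho$ of $y=\pm\pi/2$ changes this coefficient by $O(\rho)$, because $\cos^2y=O(\rho^2)$ there. Taking $d$ disjoint translates of the resulting vector field gives a contradiction. ∎

Finally we compare the two orders of the winding numbers. In [4], the pair $(2,1)$ was found numerically to be lighter than $(1,2)$. For $0<\lambda\le2/5$, (10) gives

$$S(\lambda)\le\big(1+\tfrac34\lambda^2\big)^2<1+\tfrac23\lambda\le\lambda\,S(1/\lambda).$$

By (9), $\mathcal E(N,M)<\mathcal E(M,N)$ for all large $M$ along any sequence with $M/N\to\lambda\in(0,2/5]$.

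## VI. Conclusions

We have solved the variational problem of [4], for pure Skyrme coupling, to two orders in large winding numbers. The energy per unit Hopf number tends to $8\pi^3$, and the correction is the area and bending energy of a toroidal wall. The symmetric class contains solutions for an open range of $M/N$. It misses the ground state at every large $|H|$, and its minimizers buckle once both winding numbers are large.

Several questions remain. The constants $n_0$ and $\delta_d$ come from compactness arguments and are not explicit. The function $S$ is determined here by a variational problem, but is evaluated only at the two ends of its range. Strict subadditivity of $S$ would extend Theorem 3 to all bounded ratios $M/N$. We have not determined the optimal constant in (8) for $g_2>0$, or the leading coefficient of $\mathcal E$ when one winding number stays fixed.
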